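\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Smoothness and Uniqueness of\\ Temporally Aperiodic Spectral Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We determine when a hyperbolic equilibrium has, under every weak aperiodic
forcing, a spectral submanifold (SSM) that is as smooth as the system. The
underlying spectral subspace may contain both decaying and growing modes and
need not be normally hyperbolic. The necessary and sufficient condition excludes
finitely many resonances among the real parts of the eigenvalues: those in which
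the decaying modes, or the growing modes, enter at most linearly. We also give
matching bounds on the number of derivatives of an SSM that can be bounded
uniformly in time. For almost every mixed-mode spectrum with $p$ distinct rates
in the subspace, this number is $\epsilon^{-1/p+o(1)}$ at forcing amplitude
$\epsilon$. These results settle a conjecture of Haller and Kaundinya. A unique,
uniformly smooth SSM exists for all weak forcings in the nonresonant like-mode
case, where it was known, and in no other case.

\bigskip
\textbf{A reduced model on a spectral submanifold is usually computed from a
Taylor expansion. When the forcing has no recurrence in time, one needs to know
whether the manifold has such an expansion at each instant, whether the
coefficients stay bounded, and whether smoothness selects one manifold. Near a
saddle, these three questions have different answers. A smooth manifold exists
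under a finite test on the unforced eigenvalues. Its coefficients can be kept
bounded only up to an order set by the forcing amplitude. It is never unique.}

\section{Introduction}

Spectral submanifolds (SSMs) are invariant manifolds that continue a spectral
subspace $E$ of a linearized system \cite{HP}. The subspace is called
\emph{like-mode} if its modes all decay or all grow, and \emph{mixed-mode}
otherwise \cite{HKLA}. In autonomous, periodic and quasiperiodic systems, a
nonresonant like-mode subspace has one continuation that is smoother than all
the others \cite{CFL,HL,HP}. At a resonance, logarithmic terms limit the
smoothness \cite{KL}.

Haller and Kaundinya \cite{HK} introduced SSMs for weak forcing with general time
dependence. Their main existence result \cite[Theorem 3]{HK} assumes that the
whole unforced spectrum is nonresonant and that $E$, which may be mixed-mode, is
$\rho$-normally attracting. It yields SSMs of class $C^\rho$, where $\rho$ is
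limited by the spectral gap however smooth the system is. In the remark after
that theorem, they conjecture that exactly one of these manifolds is smoother
than the rest. In their conclusions, they expect one of them to be as smooth as
the system.

For decaying modes, such a theory is available. Fontich, de la Llave and
Mart\'in \cite{FLM} constructed smooth manifolds tangent to nonresonant stable
subbundles along an orbit. Buza \cite{Buza} recently proved existence and
uniqueness of primary non-autonomous SSMs for stable spectral subsets, under
nonresonance conditions on the Sacker--Sell spectrum. For mixed modes, he refers
to the non-autonomous Sternberg theorem of Cuong, Doan and Siegmund \cite{CDS}.
That theorem requires nonresonance of the whole spectrum up to a high order and
loses derivatives. It cannot be used at all orders once a stable or unstable
spectral interval of a saddle has positive length, because high-order resonances
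are then unavoidable.

Here we treat like-mode and mixed-mode subspaces together. Theorem~\ref{thm:1}
raises the smoothness from $C^\rho$ to that of the system, dispenses with normal
attraction, and replaces the infinitely many nonresonance conditions by a finite
set of conditions on real parts, each of which is necessary.
Theorem~\ref{thm:2} finds how many derivatives can be bounded uniformly in time.
Theorem~\ref{thm:3} decides the conjecture. The forcing only has to be
measurable in time.

Our proofs start from the normal form scheme of Sternberg and Chen
\cite{St,Chen}, which has non-autonomous versions in \cite{GK,CDS}. Counting the
stable and unstable factors of a resonant monomial separately is an idea from
the theory of finitely smooth normal forms of Belitskii, Samovol, Bronstein and
Kopanskii; see \cite{Bel,BK}. We avoid the usual loss of smoothness by
prescribing the conjugacy and the manifold at one instant of time. The work then
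lies in showing that the manifold remains a graph of fixed size and slope for
all earlier and later times.

\section{Non-autonomous SSMs under weak forcing}

\subsection{Set-up}

On a closed ball $U\subset\R^d$ centered at the origin, consider
\begin{equation}\label{eq:sys}
\dot x=Ax+f_0(x)+f_1(x,t),\qquad f_0(0)=0,\quad Df_0(0)=0,
\end{equation}
with $f_1$ measurable in $t$. For $2\le r\le\infty$, we say that the system is
\emph{of class $C^r$} if $f_0$ and $f_1$ are $C^r$ in $x$ and each of their
$x$-derivatives of order at most $r$ is bounded on $U\times\R$. It is
\emph{analytic} if $f_0$ and $f_1(\cdot,t)$ have uniformly bounded holomorphic
extensions to a fixed complex neighborhood of $U$. We measure the forcing by
\[
\|f_1\|=\sup_{U\times\R}\big(|f_1|+|D_xf_1|\big).
\]
Its higher derivatives need not be small.

As in \cite{HK}, the matrix $A$ is semisimple and hyperbolic. Let $\mu_i\neq0$ be
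the distinct real parts of its eigenvalues, which we call \emph{rates}, and let
$V_i$ be the corresponding real invariant subspaces. We use an inner product in
which the $V_i$ are orthogonal and $A-\mu_i$ is skew-symmetric on $V_i$. Set
\begin{equation}\label{eq:const}
\kappa=\tfrac12\min_i|\mu_i|,\qquad \Lambda=2\max_i|\mu_i|,\qquad
\Gamma=\lceil\Lambda/\kappa\rceil\ge4,\qquad K=12\,\Gamma^2 .
\end{equation}
We divide the indices into two nonempty sets $I$ and $I'$, and put
\[
E=\bigoplus_{i\in I}V_i,\qquad E'=\bigoplus_{j\in I'}V_j .
\]
Thus $E$ is any spectral subspace that shares no rate with its complement. We
call $E$ \emph{$s$-normally attracting} if
$\max_{j\in I'}\mu_j\le s\min_{i\in I}\mu_i<0$. For mixed-mode subspaces, this
is the gap condition of \cite{HK} with $\rho=s$.

If $\|f_1\|$ is small, the contraction principle gives a unique small bounded
solution $x^*(t)=O(\|f_1\|)$, the \emph{anchor trajectory} of \cite{HK}. By an
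\emph{SSM} we mean a family
\[
W(E,t)=\{x^*(t)+u+h(u,t):\ u\in E,\ |u|<\delta\},\qquad t\in\R,
\]
with the following properties. The radius $\delta>0$ does not depend on $t$. The
maps $h(\cdot,t)$ are $C^1$, take values in $E'$, and satisfy $h(0,t)=0$ and
$\sup_{u,t}|D_uh|<1$. A solution that meets the family stays on it, in both
directions of time, for as long as $|u|<\delta$.

An SSM is \emph{of class $C^r$} if every $h(\cdot,t)$ is $C^r$. If $f_1$ is also
$C^r$ jointly in $(x,t)$, then invariance makes such an $h$ jointly $C^r$ in
$(u,t)$. An SSM is \emph{uniformly $C^s$} if it is of class $C^s$ and each
$u$-derivative of order at most $s$ is bounded in $(u,t)$. By definition, every
SSM is uniformly $C^1$.

\subsection{Existence of SSMs that are as smooth as the system}

For a multi-index $m$, write $m=m^-+m^+$, where $m^-$ and $m^+$ retain the
entries with $\mu_i<0$ and $\mu_i>0$, respectively. An \emph{external resonance}
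is a relation
\begin{equation}\label{eq:res}
\mu_j=m\cdot\mu=\sum_{i\in I}m_i\mu_i,\qquad j\in I',\quad m\in\N^I,\quad|m|\ge2 .
\end{equation}
Define the \emph{resonance depth} $\nu$ and the \emph{spread} $\chi$ of $E$ by
\[
\nu=\min\big\{\min(|m^-|,|m^+|):\ m\text{ satisfies \eqref{eq:res}}\big\},\qquad
\chi=\max_{i,k\in I}\frac{\mu_i}{\mu_k}\ge1,
\]
with $\nu=\infty$ if there is no external resonance. In \eqref{eq:res}, a bound
on one of $|m^\pm|$ gives a bound on the other. The condition $\nu>s$ therefore
consists of finitely many inequalities. For like-mode $E$, the depth is $0$ or
$\infty$.

\begin{thm}\label{thm:1}
\textbf{\emph{[Existence of smooth SSMs]}} Let $s\ge1$ be an integer.
\begin{enumerate}
\item[(i)] Assume that
\[
\text{(a) }\ \nu>1+(s-1)\chi,\qquad\text{or}\qquad
\text{(b) }\ \nu>s\ \text{ and $E$ is $s$-normally attracting.}
\]
Then there is $\epsilon_0=\epsilon_0(A,f_0,s)>0$ with the following property. If
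system \eqref{eq:sys} is of class $C^r$, $Ks\le r\le\infty$, and
$\|f_1\|\le\epsilon_0$, then it has an SSM of class $C^r$ that is uniformly
$C^s$.
\item[(ii)] In (i), if the system is analytic, then each $h(\cdot,t)$ can be
taken analytic near $u=0$. If $r=\infty$ and $f_0,f_1$ depend on parameters, with
all mixed derivatives in $x$ and the parameters bounded, then, locally in the
parameters, $h(\cdot,t)$ can be taken jointly $C^\infty$ in $u$ and the
parameters.
\item[(iii)] Assume that $\nu\le s$, and let $f_0=0$. Then there are arbitrarily
weak forcings, polynomial in $x$ and quasiperiodic in $t$, for which no SSM of
class $C^{Ks}$ is uniformly $C^s$.
\end{enumerate}
In particular, all $C^\infty$ systems with linear part $A$ have a $C^\infty$ SSM
over $E$ under all sufficiently weak forcings if and only if $\nu\ge2$.
\end{thm}

\begin{proof}
See Appendix~\ref{app:B}.
\end{proof}

\begin{rem}
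[\textbf{Sharpness}] The condition $\nu>s$ is necessary and sufficient for the
conclusion of (i) in three cases. The first is $s=1$, for every $E$. The second
is $s\le\rho$ for $\rho$-normally attracting $E$, which is the range of
\cite{HK}. The third is $\chi=1$, for every $s$; this includes all
two-dimensional mixed-mode SSMs. Resonances other than \eqref{eq:res} play no
role.
\end{rem}

\begin{rem}
[\textbf{Real parts and time dependence}] Nonresonance of the complex
eigenvalues is not enough. The eigenvalues $-1\pm\mathrm i$ in $E$ and
$-3\pm\pi\mathrm i$ in $E'$ satisfy the spectral hypotheses of
\cite[Theorem 3]{HK}, but have $\nu=0$. On the other hand, the system
\[
\dot x=-x,\qquad \dot y=\tfrac16y,\qquad \dot z=-\tfrac52z+x^3y^3
\]
has $\nu=3$ over the $(x,y)$-plane. It has a $C^\infty$ SSM that is uniformly
$C^2$, although no time-independent SSM is $C^6$. The manifolds of
Theorem~\ref{thm:1} may thus depend on time even if the system does not.
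\end{rem}

\subsection{The order of uniform smoothness}

The threshold $\epsilon_0$ in Theorem~\ref{thm:1} depends on $s$. To quantify
this dependence, we introduce the order of the first near-resonance,
\[
\cN(\eta)=\min\big\{|m|:\ m\in\N^I,\ |m|\ge2,\
|\mu_j-m\cdot\mu|\le\eta|m|\ \text{for some }j\in I'\big\},
\]
with $\min\emptyset=\infty$.

\begin{thm}\label{thm:2}
\textbf{\emph{[Uniform smoothness and forcing amplitude]}} Fix $A$, $E$ and
$f_0\in C^r$. There are $C,\epsilon_0>0$ such that (i) and (ii) hold for
$0<\epsilon\le\epsilon_0$.
\begin{enumerate}
\item[(i)] If the system is of class $C^r$, $\|f_1\|\le\epsilon$, and the integer
$s\ge1$ satisfies $Ks\le\min(r,\cN(C\epsilon))$, then there is an SSM of class
$C^r$ that is uniformly $C^s$.
\item[(ii)] If $r=\infty$ and $q=\cN(\epsilon/C)$ is finite, then there is a
nonempty set of $C^\infty$ forcings with $\|f_1\|<\epsilon$, open in the norm
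$\sup_t\|f_1(\cdot,t)\|_{C^q}$, for which no SSM is uniformly $C^q$.
\item[(iii)] If $E$ is mixed-mode, then $\cN(\eta)=O(1/\eta)$ as $\eta\to0$. For
Lebesgue-almost every choice of the rates for which $E$ is mixed-mode,
$\cN(\eta)=\eta^{-1/p+o(1)}$, where $p$ is the number of rates in $E$.
\end{enumerate}
\end{thm}

\begin{proof}
See Appendix~\ref{app:C1}.
\end{proof}

For almost every mixed-mode spectrum and \emph{every} $f_0\in C^\infty$, the
order of uniform smoothness that can be guaranteed at amplitude $\epsilon$ is
therefore $\epsilon^{-1/p+o(1)}$.

\subsection{The conjecture on a smoothest SSM}

\begin{thm}\label{thm:3}
\textbf{\emph{[Uniqueness and non-uniqueness]}} Fix $A$, $E$ and
$f_0\in C^\infty$, and consider systems \eqref{eq:sys} of class $C^\infty$.
\begin{enumerate}
\item[(i)] All sufficiently weak forcings admit a uniformly $C^\infty$ SSM if and
only if $E$ is like-mode and has no external resonance. In that case, any two
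uniformly $C^\infty$ SSMs agree on some ball $|u|<\delta$ for all $t$.
\item[(ii)] Let $E$ be mixed-mode, let $\|f_1\|$ be small, and let $W$ be an SSM
of class $C^r$ that is uniformly $C^s$, where $1\le s\le r\le\infty$. Then there
are uncountably many SSMs with these two properties, whose derivatives up to
order $r$ along $x^*(t)$ equal those of $W$, and whose germs at $x^*(0)$ are
pairwise different.
\end{enumerate}
\end{thm}

\begin{proof}
See Appendix~\ref{app:C2}.
\end{proof}

\begin{rem}
[\textbf{Related results}] The existence and uniqueness in (i) are in substance
due to \cite{FLM,Buza}; we include a short proof for our measurable setting. The
converse and (ii) are what complete the answer. Despite (ii), the Taylor
coefficients of a uniformly $C^s$ SSM up to order $s$ are unique when
$s<\cN(C\epsilon)$, as shown in Appendix~\ref{app:C2}. Reduced models of that
order are therefore unambiguous.
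\end{rem}

\section{Example: An additively forced saddle}

The forcings in Theorem~\ref{thm:2}(ii) depend on the state. The same loss of
smoothness can be caused by generic additive forcing. For $g\in L^\infty(\R)$,
consider
\begin{equation}\label{eq:ex}
\dot x=-x+\epsilon g(t),\qquad \dot y=(\sqrt2+x)y,\qquad
\dot z=-\tfrac52z+\exp(x+ye^x)-1-x-y .
\end{equation}
The plane $E=\{z=0\}$ is $2$-normally attracting and the spectrum has no
resonances at all, so the spectral hypotheses of \cite[Theorems 3 and 4]{HK}
hold. By Theorem~\ref{thm:1}, there is a $C^\infty$ SSM for small $\epsilon$.

Let $\underline g$ and $\overline g$ be the lower and upper limits of
$T^{-1}\int_t^{t+T}g$ as $t,T\to+\infty$, and assume that
$\underline g<\overline g$. This holds on an open and dense subset of
$L^\infty$, because it fails only on a proper closed subspace. We claim that
\emph{for small $\epsilon>0$, the largest $s$ for which \eqref{eq:ex} has a
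uniformly $C^s$ SSM lies between $c\,\epsilon^{-1/2}$ and $C\epsilon^{-1/2}$},
with $c,C>0$ depending on $g$.

The lower bound follows from Theorem~\ref{thm:2}(i) and the inequality
$|(2k-5)-2l\sqrt2|\ge(|2k-5|+2l\sqrt2)^{-1}$ for $k,l\in\N$.

For the upper bound, let $x^*$ denote the first component of the anchor, whose
lower and upper means are $\epsilon\underline g$ and $\epsilon\overline g$. The
variables $\xi=x-x^*$ and $Y=ye^\xi$ satisfy $\dot\xi=-\xi$ and
$\dot Y=(\sqrt2+x^*)Y$. For $l\ge2$, the coefficient $H(t)$ of $\xi^kY^l$ in a
uniformly $C^{k+l}$ SSM is thus a bounded solution of
\[
\dot H=aH+G,\qquad a=k-\tfrac52-l(\sqrt2+x^*),\qquad
G=\frac{e^{(l+1)x^*}}{k!\,l!}.
\]
Since $\inf G>0$, the function $H$ increases at a definite speed whenever it is
near zero. Hence, for large $t$, it has one sign and is bounded away from zero.
The identity $a=\dot H/H-G/H$ then shows that $\underline a>0$ or
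$\overline a<0$. Consequently,
\begin{equation}\label{eq:J}
(k-\tfrac52)/l\notin J:=\sqrt2+\epsilon[\underline g,\overline g].
\end{equation}
Let $\theta$ be the midpoint of $J$. Dirichlet's theorem gives coprime integers
$b,q$ with $1\le q\le\epsilon^{-1/2}$ and $|q\theta-b|\le\sqrt\epsilon$. Then
$c/q\le|q\sqrt2-b|\le C\sqrt\epsilon$, so any $q$ consecutive multiples of
$\theta$ are $C\sqrt\epsilon$-dense modulo one. For any fixed $R\ge2$, we can
therefore find $k$ and $l\in[R\epsilon^{-1/2},(R+2)\epsilon^{-1/2}]$ with
$|k-\frac52-l\theta|\le C\sqrt\epsilon$. If $R$ is large, this violates
\eqref{eq:J}, which proves the claim.

\section{Conclusions}

Under weak aperiodic forcing, SSMs as smooth as the system are guaranteed exactly
when the resonance depth is at least two. For mixed-mode subspaces, they are
never unique, and the number of derivatives that can be guaranteed to stay
bounded in time is finite at every positive amplitude.

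Our results have some limits. We have not optimized $K$ or computed
$\epsilon_0$, so \cite{HK} covers systems of low smoothness that
Theorem~\ref{thm:1} does not. When $s\ge2$ and $E$ is not $s$-normally
attracting, Theorem~\ref{thm:1} does not decide the range
$s<\nu\le1+(s-1)\chi$. For analytic systems, the neighborhood on which we obtain
analyticity may depend on $t$. We have not treated adiabatic forcing.

\appendix
\numberwithin{equation}{section}

\section{A normal form without loss of derivatives}\label{app:A}

\subsection{Reduction to a sequence of maps}\label{app:A1}

Let $\|f_1\|\le\epsilon$. In coordinates centered at the anchor, let $F_n$ be the
flow map from time $n$ to time $n+1$, $n\in\Z$. Then
$DF_n(0)=e^A+O(\epsilon)$. There are matrices $T_n=\id+O(\epsilon)$ such that
$L_n=T_{n+1}^{-1}DF_n(0)T_n$ preserves every $V_i$. This follows from the
implicit function theorem in $\ell^\infty(\Z)$: since the rates are distinct,
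$(B_n)\mapsto(e^AB_n-B_{n+1}e^A)$ is invertible on bounded sequences of block
off-diagonal matrices. In the new coordinates $w=(w_i)$, we keep the name $F_n$
and have
\begin{equation}\label{eq:L}
e^{\mu_i-\eta}|w_i|\le|L_nw_i|\le e^{\mu_i+\eta}|w_i|,\qquad
\eta=C_0\epsilon\le\kappa/2,
\end{equation}
where $C_0$ depends only on $A$ and $f_0$. We write $w=(u,v)\in E\oplus E'$, and
also $w=(w^-,w^+)\in V^-\oplus V^+$, where $V^-$ and $V^+$ are the stable and
unstable subspaces of $A$.

From now on, constants do not depend on $n$. A sequence of maps is \emph{bounded
in $C^q$} if the maps are defined on a common ball about the origin and each
derivative of order at most $q$ is bounded there uniformly in $n$. The sequence
$F_n$ is bounded in $C^r$. A \emph{conjugacy} from $F_n$ to $F_n'$ is a sequence
$H_n$, bounded in $C^2$, with $H_n(0)=0$, $DH_n(0)=\id$ and
$H_{n+1}\circ F_n=F_n'\circ H_n$ on a common ball. The inverses $H_n^{-1}$ have
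the same regularity and bounds.

To construct an SSM of class $C^r$ that is uniformly $C^s$, we may first apply
$C^r$ conjugacies that are bounded in $C^s$. It then suffices to find $C^r$
graphs $v=h_n(u)$ through the origin, bounded in $C^s$ and of sufficiently small
slope, such that the $n$th map takes the $n$th graph onto the next one in a
neighborhood of fixed size. Indeed, we pull these graphs back and transport the
$n$th one by the flow for $t\in[n,n+1]$. The derivative of this flow is
$e^{A(t-n)}+O(\epsilon+|w|)$, so the result is an SSM over a small ball.

Fix a smooth $\psi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and
$0$ on $[1,\infty)$. If a sequence is bounded in $C^q$, $2\le q<\infty$, then
rescaling $w$ makes its nonlinear part arbitrarily small in $C^q$ on a given
ball. To \emph{cut off} the sequence means to rescale it and multiply its
nonlinear part by $\psi(|w|)$. This gives global diffeomorphisms.

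We use the non-autonomous Hadamard--Perron theorem \cite{PS} in the following
form. Let $L_n+R_n$ be diffeomorphisms of $X\oplus Y$, where $L_n$ preserves both
summands,
\[
\|(L_n|_X)^{-1}\|\le e^{-a},\qquad \|L_n|_Y\|\le e^{b},\qquad
b<\gamma<a,\qquad b<qa .
\]
Suppose that $R_n(0)=0$, that the derivatives of $R_n$ of orders $1,\dots,q$ are
continuous and uniformly bounded, and that $\sup|DR_n|$ is small. Then the points
at time $n$ whose $j$th preimages are $O(e^{-\gamma j})$ form invariant graphs
over $X$. These are bounded in $C^q$, and their slope tends to zero with
$\sup|DR_n|$. The case $b<0<a$, applied to $F_n$ and to the inverse maps, gives
the unstable and stable manifolds. By the implicit function theorem for bounded
half-orbits, these two also inherit $C^\infty$ bounds, analytic bounds and smooth
dependence on parameters.

\subsection{The normal form}

For an integer $s\ge1$, put $N=6\Gamma s$ and $M=2\Gamma N=Ks$. By
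\eqref{eq:const},
\begin{equation}\label{eq:NM}
(N-2s)\kappa>(4s+1)\Lambda,\qquad (M-N)\kappa>(N+1)\Lambda .
\end{equation}
A polynomial term has \emph{type} $(i,m)$ if it takes values in $V_i$ and is
homogeneous of degree $m_k$ in each $w_k$, $k\in I\cup I'$.

\begin{prop}\label{prop:nf}
If $r\ge M$, there is a $C^r$ conjugacy, bounded in $C^{2s}$, from $F_n$ to
polynomial maps $P_n=L_n+Q_n$. The maps $P_n$ preserve $V^\pm$, their
coefficients are bounded, and every term of $Q_n$ has a type $(i,m)$ with
\begin{equation}\label{eq:near}
2\le|m|<M,\qquad|\mu_i-m\cdot\mu|\le(|m|+1)\eta .
\end{equation}
For an analytic system, each map of the conjugacy is analytic near the origin.
\end{prop}

The proof uses two lemmas.

\begin{lem}\label{lem:flat}
Let $F_n$ and $F_n'$ be $C^r$ maps, bounded in $C^N$, that have linear parts
$L_n$ and preserve $V^\pm$. Suppose that their derivatives of order less than $N$
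agree on $V^-\cup V^+$. Then there is a $C^r$ conjugacy between them that is
bounded in $C^{2s}$. If all the maps are analytic near the origin, so is each map
of the conjugacy.
\end{lem}

\begin{proof}
Cut off both sequences in the same way. Denote their evolution maps from time $n$
to time $k$ by $\Phi_{k,n}$ and $\Phi'_{k,n}$. Invariance of $V^+$ and
\eqref{eq:L} give $|F_n(w)^-|\le e^{-\kappa}|w^-|$. The maps and their inverses
have first derivatives bounded by $e^\Lambda$. By induction on $q$, the $q$th
derivatives of $\Phi_{k,n}$ and $\Phi'_{k,n}$ are then $O(e^{q\Lambda|k-n|})$ for
$1\le q\le N$.

Define $H_n=\Phi'_{n,0}\circ\Phi_{0,n}$. These maps satisfy the conjugacy
equation. Each is a finite composition, so it has the asserted smoothness. It
remains to bound them. For $n<0$,
\[
H_n-\id=\sum_{k=n}^{-1}
\big(\Phi'_{n,k+1}\circ F_k-\Phi'_{n,k+1}\circ F_k'\big)\circ\Phi_{k,n}.
\]
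Let $|w|\le1$ and $j=k-n$. The point $\Phi_{k,n}(w)$ is within $e^{-\kappa j}$ of
$V^+$, so the derivatives of $F_k-F_k'$ up to order $2s$ are
$O(e^{-(N-2s)\kappa j})$ there. The outer composition costs a factor
$O(e^{(2s+1)\Lambda j})$ and the inner one a factor $O(e^{2s\Lambda j})$. By
\eqref{eq:NM}, the sum is bounded in $C^{2s}$. For $n>0$, apply the same argument
to the inverse maps, with $V^-$ and $V^+$ interchanged.
\end{proof}

\begin{lem}\label{lem:jets}
Let $F_n$ be bounded in $C^r$, $r\ge M$, with linear parts $L_n$, and let $F_n$
preserve $V^\pm$. Let $P_n$ be its Taylor polynomial of degree $M-1$. Then there
is a conjugacy, bounded in $C^r$, from $F_n$ to maps whose derivatives of order
less than $N$ agree with those of $P_n$ on $V^-\cup V^+$. In the analytic case,
the conjugacy is analytic.
\end{lem}

\begin{proof}
First let $r<\infty$, and let $B$ be the closed unit ball of $V^-$. By Whitney's
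extension theorem \cite{Wh}, any functions $a_l\in C^{r-|l|}(B)$, $|l|\le r$, are
the normal derivatives $\partial_{w^+}^l$ on $B$ of a $C^r$ function whose norm
is controlled by theirs.

We identify two $C^r$ maps if their normal derivatives of order less than $N$
agree on $B$. Let $\mathcal X$ be the Banach space of sequences $g=(g_n)$ of such
classes for which $g_n(B)\subset V^-$, the derivatives $D_{w^-}^aD_{w^+}^bg_n(0)$
vanish for $b<N$ and $a+b<M$, and
\[
\|g\|=\max_{b<N,\ M\le a+b\le r}\ \sup_n\ \sup_B\|D_{w^-}^aD_{w^+}^bg_n\|<\infty .
\]
By Taylor's formula, this norm also bounds the derivatives with $b<N$ and
$a+b<M$. Define
\[
(\mathcal Tg)_n=P_n^{-1}\circ(\id+g_{n+1})\circ F_n-\id .
\]
Rescale so that $F_n-L_n$ has size at most $\tau$ in $C^r$, and
$P_n^{-1}-L_n^{-1}$ has size at most $\tau$ in $C^{r+1}$, on the ball of radius
$3$. Since $F_n(B)\subset B$, the chain rule for
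$D_{w^-}^aD_{w^+}^b(g_{n+1}\circ F_n)$ on $B$ involves at most $b$ normal
derivatives of $g_{n+1}$, and at most $a+b$ derivatives in all. Hence
$\mathcal T$ is a well-defined map from the unit ball of $\mathcal X$ to
$\mathcal X$.

For $F_n=P_n=L_n$, the map $\mathcal T$ is linear, with norm at most
$e^{(N+1)\Lambda-(M-N)\kappa}<1$. Every other term in the chain rule contains a
factor of size $O(\tau)$. Also, $\|\mathcal T0\|=O(\tau)$. For small $\tau$, the
map $\mathcal T$ is therefore a contraction of the unit ball. Let $g$ be its
fixed point.

We next choose representatives of $g_n$ whose derivatives of order less than $N$
vanish on $V^+$. Write the class of $g_n$ as
$\sum_{|l|<N}g_{n,l}(w^-)(w^+)^l$. Replacing each $g_{n,l}$ by its Taylor
polynomial of degree $r-|l|$ at the origin gives a polynomial. It has the desired
property because $M-N\ge N$. Extend the remainder by Whitney's theorem, with
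zero normal derivatives of orders $N,\dots,r$. All derivatives of this extension
up to order $r$ vanish at the origin. Multiply it by a function that is smooth
away from the origin, homogeneous of degree zero, equal to $1$ near
$V^-\setminus\{0\}$ and equal to $0$ near $V^+\setminus\{0\}$. The product is
$C^r$ with comparable norm. Adding it to the polynomial gives the
representative.

The same construction for the inverse maps gives $g_n'$, with the roles of $V^-$
and $V^+$ interchanged. The maps $G_n=\id+g_n+g_n'$ preserve $V^\pm$, and the
derivatives of $G_{n+1}\circ F_n$ and $P_n\circ G_n$ of order less than $N$ agree
on both subspaces. Thus $G_n$ is the required conjugacy.

If $r=\infty$, construct $g$ with $r=M$. For each finite $r'>M$, the construction
at a smaller scale gives a fixed point of class $C^{r'}$, which agrees with $g$
by uniqueness. Since $F_n$ contracts $B$, a fixed number of iterations of
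$g=\mathcal Tg$ extends the $C^{r'}$ bounds to all of $B$. So the $g_{n,l}$ are
bounded in $C^\infty$, and $\sum_{|l|<N}g_{n,l}(w^-)(w^+)^l$ itself serves as the
representative. In the analytic case, use $r=M$ and holomorphic $g_{n,l}$ on the
complex unit ball.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nf}]
Straighten the stable and unstable manifolds, so that $F_n$ preserves $V^\pm$. A
term $q_n$ of type $(i,m)$ is removed by the conjugacy $\id+\phi_n$ if $\phi_n$
has the same type and
\begin{equation}\label{eq:hom}
L_n\phi_n-\phi_{n+1}\circ L_n=q_n .
\end{equation}
Use the supremum norm on the product of the unit balls of the $V_k$. On terms of
type $(i,m)$, the operator $\phi\mapsto L_n^{-1}\phi\circ L_n$ and its inverse
have norms at most
\begin{equation}\label{eq:opnorm}
\exp\big(\pm(m\cdot\mu-\mu_i)+(|m|+1)\eta\big).
\end{equation}
If $|\mu_i-m\cdot\mu|>(|m|+1)\eta$, one of them is a contraction, and
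\eqref{eq:hom} has a unique bounded solution. We remove all such terms in degrees
$2,\dots,M-1$, in this order. These conjugacies preserve $V^\pm$, because they
only contain types present in the maps. Now apply Lemma~\ref{lem:jets} and then
Lemma~\ref{lem:flat}.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{app:B}

For statements (i) and (ii), take $\eta$ so small that \eqref{eq:near} implies
$\mu_i=m\cdot\mu$. By Appendix~\ref{app:A}, it suffices to find invariant
$C^\infty$ graphs for $P_n$ that have small slope and are bounded in $C^s$. If
$\nu=\infty$, then $P_n$ preserves $E$ and we take $h_n=0$. We may thus assume
that $2\le\nu<\infty$, so that $E$ is mixed-mode. All smallness conditions on
$\eta$ below depend only on the rates and on $s$.

\subsection{Existence under assumption (a)}\label{app:B1}

We saturate each block variable separately. Put
$\sigma(w)=(\psi(|w_i|)w_i)_i$ and replace $P_n$ by $L_n+Q_n\circ\sigma$. This
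leaves $P_n$ unchanged near the origin, and each term still depends only on the
variables that it contains. By rescaling, we may assume that the coefficients of
$Q_n$ are bounded by a small number $\tau$. We set $h_0=0$ and show that the flat
graph at time zero evolves into graphs with uniform bounds.

\paragraph{Choice of weights.}
Let $b$ and $b_0$ be the largest and smallest positive rates in $E$. Assumption
(a) gives $a:=(\nu-1)b_0>(s-1)b$. For small $\omega>0$, define
\[
\alpha_i=\begin{cases}(1-\omega)\mu_i,&i\in I,\\
(1-\omega)(\mu_i-a),&i\in I',\end{cases}
\qquad \beta=b+\omega\Lambda,
\]
\[
\theta_i=\min(\alpha_i,0),\qquad
\vartheta_i=\min(\alpha_i+\omega\Lambda,\beta).
\]
The exponents $\theta_i$ will bound the saturated variables, and the
$\vartheta_i$ will bound first derivatives. We have
$\theta_i\le\vartheta_i\le\theta_i+\beta\le\beta$. Choosing first $\omega$ and
then $\eta$ small, we also obtain
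\begin{equation}\label{eq:sum}
\begin{aligned}
&\vartheta_i>\mu_i+\eta &&(i\in I),\\
&\theta_i>\mu_i+\eta &&(i\in I,\ \mu_i<0),\\
&\vartheta_i+(s-1)\beta<\mu_i-\eta &&(i\in I').
\end{aligned}
\end{equation}

Let $(i,m)$ be the type of a term of $Q_n$, let $m_k\ge1$, and let $e_k$ be the
$k$th unit multi-index. We claim that
\[
(m-e_k)\cdot\theta+\alpha_k\le\alpha_i .
\]
The left-hand side is at most $m\cdot\alpha$. Since $m\cdot\mu=\mu_i$, this
proves the claim if $i\in I$ or if $m$ involves an index in $I'$. Otherwise,
$(i,m)$ is an external resonance, and $m-e_k$ has at least $\nu-1$ unstable
factors. Each of these has $\theta_l=0\le\alpha_l-(1-\omega)b_0$. The left-hand
side is then at most $(1-\omega)(\mu_i-a)=\alpha_i$, as claimed. Since
$\theta_l\le0$ and $\vartheta_k\le\beta$, it follows that
\begin{equation}\label{eq:key}
m\cdot\theta\le\theta_i,\qquad (m-e_k)\cdot\theta+\vartheta_k\le\vartheta_i .
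\end{equation}

\paragraph{Negative times.}
Let $n=-T<0$ and $|u|\le\frac12$. We seek an orbit $w(0),\dots,w(T)$, at the
times $n,\dots,0$, whose initial $E$-component is $u$ and whose final
$E'$-component is zero. Let $\mathcal L_i(j,l)$ be the linear evolution on $V_i$
from step $l$ to step $j$, and put $q(l)=Q_{n+l}(\sigma(w(l)))$. The problem is
equivalent to
\begin{equation}\label{eq:bvp}
\begin{aligned}
w_i(j)&=\mathcal L_i(j,0)u_i+\sum_{0\le l<j}\mathcal L_i(j,l+1)q_i(l),&& i\in I,\\
w_i(j)&=-\sum_{j\le l<T}\mathcal L_i(j,l+1)q_i(l),&& i\in I'.
\end{aligned}
\end{equation}
In the norm $\sup_je^{-\gamma j}|\cdot|$, the first sum is a bounded operator if
$\gamma>\mu_i+\eta$, and the second if $\gamma<\mu_i-\eta$. The bounds do not
depend on $T$.

Let $\mathcal K$ be the closed convex set of sequences with
$|w_i(j)|\le e^{\theta_ij}$ for all $i$ such that $\theta_i<0$. On $\mathcal K$,
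saturation gives $|\sigma_i(w(j))|\le e^{\theta_ij}$ for \emph{every} $i$. By
\eqref{eq:key},
\begin{equation}\label{eq:q}
|q_i(l)|\le C\tau e^{\theta_il},\qquad
\|\partial q_i(l)/\partial w_k(l)\|\le C\tau e^{(\vartheta_i-\vartheta_k)l}.
\end{equation}
By \eqref{eq:sum} and \eqref{eq:q}, for small $\tau$ the right-hand side of
\eqref{eq:bvp} maps $\mathcal K$ into its interior. It has Lipschitz constant
$C\tau<1$ in the norm $\max_{i,j}e^{-\vartheta_ij}|w_i(j)|$. So there is a unique
solution in $\mathcal K$, and it vanishes for $u=0$. As the problem is
finite-dimensional, the implicit function theorem shows that the solution is
$C^\infty$ in $u$. Let $h_n(u)$ be the $E'$-component of $w(0)$. Then
$|Dh_n|\le C\tau$.

We now prove by induction that
\begin{equation}\label{eq:der}
\|D_u^\ell w_i(j)\|\le Ce^{(\vartheta_i+(\ell-1)\beta)j},\qquad1\le\ell\le s .
\end{equation}
The case $\ell=1$ follows from the contraction estimate. For $\ell\ge2$,
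differentiate \eqref{eq:bvp} $\ell$ times. By \eqref{eq:sum} and \eqref{eq:q},
the terms containing $D_u^\ell w$ define an operator of norm $O(\tau)$ for the
weights $\vartheta_i+(\ell-1)\beta$. Consider any remaining term. A factor
$\sigma_k(w(l))$ that receives $\ell'\ge1$ derivatives contributes
$O(e^{(\vartheta_k+(\ell'-1)\beta)l})$, by the induction hypothesis and
$\vartheta_k\le\beta$. This is also $O(e^{(\theta_k+\ell'\beta)l})$. Use the
first estimate for one differentiated factor and the second for the others. The
total exponent is at most
\[
(m-e_k)\cdot\theta+\vartheta_k+(\ell-1)\beta\le\vartheta_i+(\ell-1)\beta .
\]
This proves \eqref{eq:der}, and $j=0$ shows that $h_n$ is bounded in $C^s$.

Since $\theta_i\le0$, the tail $w(1),\dots,w(T)$ belongs to the set $\mathcal K$
for the initial time $n+1$. By uniqueness, $w(1)$ lies on the graph of $h_{n+1}$
whenever $u$ is in a fixed small ball. The map from $u$ to the $E$-component of
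$w(1)$ is Lipschitz-close to $L_n|_E$, so its image contains a fixed ball. This
is the required invariance.

\paragraph{Positive times.}
For $n>0$, let $w(j)$ denote the state at time $n-j$. The orbit equation becomes
\[
w(j+1)=L_{n-j-1}^{-1}w(j)-L_{n-j-1}^{-1}Q_{n-j-1}\big(\sigma(w(j+1))\big).
\]
We prescribe the $E$-component at $j=0$ and require the $E'$-component to vanish
at $j=n$. This is the previous problem with $\mu$ replaced by $-\mu$, which
changes neither $\nu$ nor $\chi$. The nonlinearity is now evaluated one step
later, which affects only the constants in \eqref{eq:q}. The same proof gives the
graphs $h_n$ for $n>0$.

\subsection{Existence under assumption (b)}\label{app:B2}

For $s=1$, assumption (b) implies (a), so let $s\ge2$. Here $V^+\subset E$, and
we write $u^+=w^+$. The inequality $\max_{I'}\mu_j\le s\min_I\mu_i$ is strict,
since equality would be a resonance of depth zero. We will make $E$ exactly
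invariant in a slowly shrinking neighborhood of $V^-$, and then apply the
Hadamard--Perron theorem.

Choose $M'$ so that every external resonance with $|m|\ge M'$ has $|m^-|>N$ and
$|m^+|>N$. Define polynomials $\phi_n\colon E\to E'$, with terms of degrees
$2,\dots,M'-1$, by requiring that $\phi_0=0$ and that the defect
\[
R_n(u)=P_n^{E'}(u,\phi_n(u))-\phi_{n+1}\big(P_n^E(u,\phi_n(u))\big)
\]
have no terms of degree less than $M'$. In each degree, this is an equation
\eqref{eq:hom} whose right-hand side is polynomial in the coefficients of lower
degree. We solve it in both directions from $n=0$. All the maps $P_n$ commute
with the scalings $w_i\mapsto e^{\mu_it}w_i$. Hence $\phi_n$ and $R_n$ contain
only externally resonant terms. By \eqref{eq:opnorm} and induction on the degree,
their coefficients are $O(e^{\kappa|n|/2})$ if $\eta$ is small enough.

Put $\delta_n=e^{-\kappa|n|/2}$ and
\[
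P_n'(w)=P_n(w)-\psi(|u^+|/\delta_n)R_n(u),\qquad
J_n(w)=w+\psi(|u^+|/\delta_n)\phi_n(u).
\]
Every term of $R_n$ has degree greater than $N$ in both the stable and the
unstable variables, and its coefficient is $O(1/\delta_n)$. Thus $P_n'$ is
bounded in $C^N$, and Lemma~\ref{lem:flat} gives a $C^\infty$ conjugacy from
$P_n$ to $P_n'$. Every term of $\phi_n$ has degree at least $\nu\ge s+1$ in
$u^+$, so $J_n$ is bounded in $C^s$. It is also the identity on $V^\pm$. We may
therefore work with the $C^\infty$ maps
$P_n''=J_{n+1}^{-1}\circ P_n'\circ J_n$, which are bounded in $C^s$ and preserve
$V^\pm$.

Let $u$ lie in a fixed small ball, with $|u^+|\le c\delta_n$ and $c$ small. Then
$J_n(u,0)=(u,\phi_n(u))$. The map $P_n'$ sends this point to
$(u',\phi_{n+1}(u'))$, where $|(u')^+|\le C|u^+|\le\delta_{n+1}/2$. Hence
$P_n''(u,0)\in E$.

Now cut off $P_n''$. For some $c>0$, the resulting maps send
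\[
Z_n=\{(u,0):\ u\in E,\ |u^+|<c\delta_n\}
\]
into $E$. They expand $|w^+|$ by at least $e^\kappa$, and the $E$-component of
their restriction to $E$ is a diffeomorphism of $E$. Since
$\delta_{n+1}\le e^{\kappa/2}\delta_n$, the preimage of $Z_{n+1}$ is contained in
$Z_n$.

For small $\eta$, the Hadamard--Perron theorem applies with $X=E$, $Y=E'$ and
$q=s$. It gives global invariant graphs $h_n$ of small slope that are bounded in
$C^s$. A backward orbit from $Z_n$ stays in $E$, and so obeys the growth bound
that characterizes these graphs. Thus $Z_n$ is an open subset of the $n$th graph.
Every backward orbit has $|w^+|=O(e^{-\kappa|k|})$ at time $k\to-\infty$. A
backward orbit on the graphs therefore lies in $Z_k$ for some $k$. Locally, each
graph is thus the image of an open subset of $E$ under finitely many $C^\infty$
diffeomorphisms. Hence $h_n$ is $C^\infty$, which completes the proof of (i).

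\subsection{Analyticity and parameters}

Fix $n$. In both constructions, $h_n$ is obtained near the origin from a flat
graph in finitely many steps, in which all cutoff functions equal one. It is
therefore analytic near the origin. For an analytic system, the same holds for
the conjugacies and flow maps that lead back to \eqref{eq:sys}.

Now let $r=\infty$, and let the system depend on a parameter $\pi$. Choose all
scales and cutoffs independently of $\pi$. The anchor, the matrices $T_n$, the
stable and unstable manifolds and the bounded solutions of \eqref{eq:hom} are
smooth in $\pi$, with bounds uniform in $n$, by the implicit function theorem. In
Lemma~\ref{lem:jets}, rescale $\pi$ about any given value, and include in the
norm the derivatives $D_\pi^cD_{w^-}^aD_{w^+}^bg_n$ with $b<N$, $a+b\ge M$ and
$a+b+c\le r'$. A $\pi$-derivative that falls on $F_n$ or $P_n^{-1}$ then produces
a small factor, so $\mathcal T$ remains a contraction. As before, uniqueness and
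iteration give joint $C^\infty$ bounds. The remaining steps consist, locally and
for each $n$, of finite compositions and finite-dimensional implicit functions.
This proves (ii).

\subsection{Necessity}

Suppose that $\nu\le s$. After reversing time if necessary, there is a resonance
\eqref{eq:res} with $|m^+|\le s$. Write $A=S+\Omega$, where $S=\mu_i$ on $V_i$ and
$\Omega$ is skew-symmetric. Choose one Cartesian coordinate $\zeta_i$ in each
$V_i$, $i\in I$, and a unit vector $\mathbf e\in V_j$. Put
$q(x)=\zeta^m\mathbf e$ and
\[
f_1(x,t)=\epsilon\,e^{\Omega t}q(e^{-\Omega t}x),\qquad\epsilon\ne0 .
\]
The rotation $e^{-\Omega t}$ preserves all the properties of an SSM and turns the
system into $\dot x=Sx+\epsilon q(x)$.

Let $h$ be the $\mathbf e$-component of an SSM of class $C^{Ks}$ that is
uniformly $C^s$. For $t\le0$ and $u$ close enough to a point $u^-\in E\cap V^-$
of its domain, the orbit stays in the domain until time zero. Solving the system
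gives
\[
h(u,t)=e^{\mu_jt}h(e^{-St}u,0)+\epsilon t\,\zeta^m .
\]
Let $g(u^-,t)$ be the derivative $\partial_\zeta^{m^+}h$ restricted to
$E\cap V^-$. It is bounded, and
\[
g(u^-,t)=e^{(m^-\cdot\mu)t}g(e^{-St}u^-,0)+\epsilon\,(m^+)!\;t\,\zeta^{m^-}.
\]
Expand $g(\cdot,0)$ with a remainder of order $\Gamma s$. Since
$|m^-\cdot\mu|\le s\Lambda$ and $|e^{-St}u^-|\le e^{-2\kappa|t|}|u^-|$, the
contribution of the remainder tends to zero as $t\to-\infty$. What is left is a
polynomial in $u^-$ of fixed degree that stays bounded on a fixed ball. Its
coefficients must stay bounded. But its coefficient of $\zeta^{m^-}$ is a
constant plus $\epsilon\,(m^+)!\;t$. This contradiction proves (iii). \qed

\section{Proofs of Theorems~\ref{thm:2} and \ref{thm:3}}

\subsection{Proof of Theorem~\ref{thm:2}}\label{app:C1}

\paragraph{Statement (i).}
Take $C\ge2C_0$, with $C_0$ from \eqref{eq:L}. If $M=Ks\le\cN(C\epsilon)$, then no
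type $(j,m)$ with $j\in I'$ and $m\in\N^I$ satisfies \eqref{eq:near}. So the maps
$P_n$ of Proposition~\ref{prop:nf} preserve $E$, and the graphs $h_n=0$ give the
SSM. No smallness condition used in Appendix~\ref{app:A} restricts $\epsilon$ in
terms of $s$.

\paragraph{Statement (ii).}
Choose $\eta'$ slightly larger than $\epsilon/C$, so that for all $j\in I'$ and
$m\in\N^I$,
\[
|\mu_j-m\cdot\mu|>\eta'|m|\quad(1\le|m|<q),\qquad
|\mu_j-m\cdot\mu|\ne\eta'q\quad(|m|=q).
\]
For $|m|=1$, this uses that $\epsilon$ is small and that $E$ and $E'$ share no
rate. At least one pair with $|m|=q$ has $|\mu_j-m\cdot\mu|<\eta'q$. With $u$
denoting the $E$-component of $x$, put
\[
f_1(x,t)=-\eta'\tanh(t)\,u+g(u,t).
\]
Here $g$ will be a small $E'$-valued homogeneous polynomial of degree $q$, with
smooth, compactly supported coefficients. The anchor is zero, and
$\|f_1\|<\epsilon$ if $C$ is large.

Let $H_k(t)$ be the homogeneous Taylor terms of a uniformly $C^q$ SSM. They are
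bounded, and invariance gives
\begin{equation}\label{eq:jet}
\mathcal D_kH_k:=\dot H_k+D_uH_k\,(A-\eta'\tanh t)u-AH_k=G_k,\qquad1\le k\le q .
\end{equation}
We have $G_1=0$. For $k\ge2$, the term $G_k$ is determined by $f_0$ and
$H_1,\dots,H_{k-1}$, except that $G_q$ also contains the summand $g$. In complex
eigencoordinates, \eqref{eq:jet} splits into scalar equations
\[
\dot H=(\Delta+k\eta'\tanh t)H+G,\qquad \operatorname{Re}\Delta=\mu_j-m\cdot\mu .
\]
If $|\operatorname{Re}\Delta|>k\eta'$, every bounded $G$ gives exactly one bounded
solution. If $|\operatorname{Re}\Delta|<k\eta'$, there is exactly one bounded
solution on each half-line. The two match at $t=0$ if and only if
\[
\int_{-\infty}^{\infty}e^{-\Delta t}(\cosh t)^{-k\eta'}G(t)\,dt=0 .
\]
In both cases, bounded solutions satisfy $\|H\|_\infty\le C'\|G\|_\infty$. Thus
$H_1=0$ and $H_2,\dots,H_{q-1}$ are uniquely determined and do not depend on $g$.
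At order $q$, there is at least one integral condition. We choose an arbitrarily
small real $g$ that violates it. Then no SSM is uniformly $C^q$.

The same is true for all nearby forcings. Otherwise, there are forcings
converging to $f_1$ in $\sup_t\|\cdot\|_{C^q}$ that have uniformly $C^q$ SSMs,
with Taylor terms $\tilde H_k$. The anchors converge uniformly, and so do the
Taylor coefficients of the vector fields along them. Since $|\tilde H_1|\le1$, we
get $\mathcal D_1\tilde H_1=o(1)$, and hence $\tilde H_1\to0$ uniformly. For
$k\ge2$, the invariance equation is linear in $\tilde H_k$. Inductively, it takes
the form
\[
\mathcal D_k\tilde H_k=G_k+o(1)\big(1+\|\tilde H_k\|_\infty\big).
\]
The estimate $\|H\|_\infty\le C'\|\mathcal D_kH\|_\infty$ shows that the
$\tilde H_k$ are bounded, and then that they converge uniformly to a bounded
solution of \eqref{eq:jet}. For $k=q$, this is a contradiction.

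\paragraph{Statement (iii).}
Since $E$ has rates of both signs, for every large $X$ there is $m^0\in\N^I$ with
all entries between $X$ and $CX$ and with $|m^0\cdot\mu|\le\Lambda$. Taking $X$ of
order $1/\eta$ gives $\cN(\eta)=O(1/\eta)$.

Fix $\tau>0$ and the rates in $E$. The number of $m$ with $|m|\le X$ for which
$m\cdot\mu$ lies in a given bounded interval is $O(X^{p-1})$. By the
Borel--Cantelli lemma, almost every $\mu_j$ satisfies
$|\mu_j-m\cdot\mu|\ge c|m|^{1-p-\tau}$ for all $m\ne0$. This gives
$\cN(\eta)\ge c\,\eta^{-1/(p+\tau)}$.

For the opposite bound, number the rates in $E$ from $1$ to $p$ and let
$\ell(k)=\sum_{i<p}k_i\mu_i/\mu_p$ for $k\in\Z^{p-1}$. Again by Borel--Cantelli,
almost every choice of these rates satisfies
$\operatorname{dist}(\ell(k),\Z)\ge c|k|_\infty^{1-p-\tau}$ for $k\ne0$. We use
the following transference theorem \cite[Chapter V, Theorem VI]{Cas}. If
$\operatorname{dist}(\ell(k),\Z)\ge D$ for $0<|k|_\infty<X$, then for every
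$\theta\in\R$ there is $k$ with
\[
\operatorname{dist}(\ell(k)-\theta,\Z)\le BD,\qquad|k|_\infty\le BX,\qquad
B=\tfrac12\big(1+\lfloor X^{1-p}/D\rfloor\big).
\]
Apply it with $D=cX^{1-p-\tau}$. Every number in a given bounded interval is then
within $CX^{1-p}$ of $k\cdot\mu$ for some $k\in\Z^p$ with
$|k|_\infty\le CX^{1+\tau}$. Approximate $\mu_j-m^0\cdot\mu$ in this way, where
$m^0$ is chosen as above with entries of order $X^{1+\tau}$ and larger than
$2CX^{1+\tau}$. Then $m=m^0+k$ has positive entries, $|m|$ is of order
$X^{1+\tau}$, and $|\mu_j-m\cdot\mu|\le CX^{1-p}$. The last quantity is at most
$\eta|m|$ when $X$ is a large multiple of $\eta^{-1/p}$. Hence
$\cN(\eta)\le C\eta^{-(1+\tau)/p}$. Letting $\tau\to0$ along a sequence completes
the proof. \qed

\subsection{Proof of Theorem~\ref{thm:3}}\label{app:C2}

\paragraph{Statement (i).}
If $E$ is mixed-mode or has an external resonance, then $\cN(\eta)$ is finite for
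every $\eta>0$. By Theorem~\ref{thm:2}(ii), there are arbitrarily weak forcings
without a uniformly $C^\infty$ SSM.

Next, consider any $E$ and two uniformly $C^s$ SSMs with $s<\cN(C\epsilon)$. Write
them at integer times as graphs in the coordinates of \eqref{eq:L}. Their linear
terms are bounded solutions of \eqref{eq:hom} with $q_n=0$, so they vanish by
\eqref{eq:opnorm}. The same applies inductively to the differences of their terms
of degrees $2,\dots,s$. The two SSMs thus have the same Taylor coefficients up to
order $s$.

Now let $E$ be like-mode without external resonances. Reversing time if
necessary, assume that $E$ is stable. For small $\epsilon$, we have
$\cN(C\epsilon)=\infty$, so Theorem~\ref{thm:2}(i) gives a uniformly $C^s$ SSM
$W_s$ for every $s$. Take two uniformly $C^{s_0}$ SSMs and an orbit that starts
on the first, close to the anchor. After $j$ steps it has
$|u|=O(e^{-\kappa j})$, so its distance from the second is
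$O(e^{-s_0\kappa j})$. On the other hand, the maps $F_n^{-1}$ have Lipschitz
constant at most $e^\Lambda$ near the origin. By invariance, this distance
shrinks at most by the factor $e^{-\Lambda}$ in each step. If
$s_0\kappa>\Lambda$, the distance must be zero, which proves uniqueness. In
particular, $W_{s_0}$ agrees with each $W_s$, $s\ge s_0$, on some ball. Orbits on
$W_{s_0}$ that start in a fixed small ball enter that ball in bounded time. So
$W_{s_0}$ is uniformly $C^\infty$ on the fixed ball.

\paragraph{Statement (ii).}
Decrease the radius $\delta$ of $W$ so that $\epsilon+\delta$ is small. The
dynamics on $W$ is $\dot u=Au+O((\epsilon+\delta)|u|)$. Hence the cone
$|u^+|\ge|u^-|$ is forward invariant, and $|u^+|$ grows exponentially in it. The
analogous statement holds for $|u^-|$ in backward time. Every orbit with
$|u^+(0)|=|u^-(0)|\ne0$ thus leaves the ball $|u|\le\delta/2$ in both directions
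of time.

Choose such initial points converging to zero, and surround them by small,
disjoint closed balls $B_k\subset E\setminus\{0\}$. We can arrange that there are
times $t_k^-<0<t_k^+$ such that all orbits on $W$ from $B_k$ have $|u|<\delta$ on
$[t_k^-,t_k^+]$ and $|u|>\delta/2$ at both end times. These orbit segments fill
disjoint compact tubes in the $(u,t)$-space, none of which meets $u=0$.

Add to $h(\cdot,0)$ a term $c_k\phi_k$, where $\phi_k$ is a nonzero smooth
$E'$-valued function supported in the interior of $B_k$. Transport the modified
piece by the full flow for $t\in[t_k^-,t_k^+]$. For small $c_k$, the result is a
$C^r$ graph over the same tube, equal to $h$ near its lateral boundary. Its
difference from $h$ tends to zero in $C^{\min(k,r)}$, uniformly in $t$, as
$c_k\to0$. Take the $c_k$ so small that these differences are at most $2^{-k}$ and
the slopes stay below a fixed number less than one.

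Make all the modifications and restrict to $|u|<\delta/2$. The new family is
locally invariant, because orbits enter or leave a tube only at its ends, which
lie outside this ball. The sum of the modifications converges uniformly with each
$u$-derivative of order at most $r$. So the new SSM is of class $C^r$, is
uniformly $C^s$, and has the same derivatives as $W$ at $u=0$. Finally, replacing
$(c_k)$ by $(\lambda c_k)$, $0\le\lambda\le1$, gives pairwise different germs at
$x^*(0)$. \qed

\end{document}
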